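\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\ls}{\lesssim}
\newcommand{\pt}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tP}{\tilde P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Wave maps on (1+2)-dimensional curved spacetimes without wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Gavrus, Jao and Tataru: wave maps on a $(1+2)$-dimensional spacetime with $\pt^2g\in L^2L^\infty$ are locally well-posed in $H^s$ for $1<s\le2$. No parametrix, Hamilton flow, null foliation or pseudodifferential calculus is used.

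The main observation is that the $X^{s,b}$ algebra property tolerates a loss of $\alpha^{-1/2}$ in the bilinear $L^2$ estimate for waves meeting at angle $\alpha$. The estimate with this loss follows from conservation of charge and a div-curl identity, and needs only a Lipschitz metric.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $g$ be a Lorentzian metric on $\R^3=\R_t\times\R^2_x$, and let $M\subset\R^m$ be a compact submanifold. We write $z=(t,x)$, $\pt=\nabla_{t,x}$ and $\nabla=\nabla_x$. Repeated indices $j,l$ are summed from $0$ to $2$.

Fix a smooth map $\Pi:\R^m\to\R^m$, with bounded derivatives of all positive orders, which equals the nearest point projection on a uniform neighborhood of $M$. Compactness is used only for the existence of $\Pi$. On tangent vectors $\Pi''$ is the second fundamental form, so an $M$-valued function $u$ is a \emph{wave map} if
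\begin{equation}\label{WM}
|g|^{-\frac12}\pt_j\big(|g|^{\frac12}g^{jl}\pt_lu\big)=g^{jl}\,\Pi''(u)(\pt_ju,\pt_lu).
\end{equation}

Our hypotheses on the metric are the following.
\begin{itemize}
\item The matrices $(g_{jl})$ and $(g^{jl})$ are bounded, and the time slices are uniformly spacelike.
\item For some integer $n\ge2$,
\begin{equation}\label{G}
\sup_{t_0}\|\pt^ng\|_{L^2([t_0,t_0+1];L^\infty(\R^2))}<\infty .
\end{equation}
\end{itemize}
The main case is $n=2$. Larger $n$ matters only for persistence of higher regularity.

These hypotheses are unchanged if $g^{jl}$ is replaced by $|g|^{1/2}g^{jl}$, and we make this replacement once and for all. With
\[
\Box=\pt_jg^{jl}\pt_l,\qquad Q(u,v)=g^{jl}\pt_ju\,\pt_lv,
\]
equation \eqref{WM} becomes the case $\Gamma=\Pi''$ of the system
\begin{equation}\label{NLW}
\Box u=\Gamma(u)Q(u,u).
\end{equation}
Here $\Gamma$ is a smooth function on $\R^m$, bounded with all its derivatives, whose values are symmetric bilinear maps $\R^m\times\R^m\to\R^m$. The \emph{null form} $Q$ satisfies
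\begin{equation}\label{nullid}
2Q(u,v)=\Box(uv)-u\Box v-v\Box u .
\end{equation}

Write $u[t]=(u(t),\pt_tu(t))$. For $s>1$, which is the range above scaling, let $\cH^s$ be the space of pairs $(u_0,u_1)$ with $u_0$ continuous and
\[
\|(u_0,u_1)\|_{\cH^s}:=\|(\nabla u_0,u_1)\|_{H^{s-1}(\R^2)}<\infty .
\]
This seminorm does not see constants, so we use the distance
\[
\dist_s(u[0],\tilde u[0])=\|u_0-\tilde u_0\|_{L^\infty}+\|u[0]-\tilde u[0]\|_{\cH^s}.
\]
Let $S$ be a smooth cutoff to spatial frequencies $|\xi|\ls1$, and let $J\subset[-1,1]$ be a compact interval containing $0$. A function $u$ on $J\times\R^2$ is \emph{admissible} if, for some $s>1$ and $b>\frac12$, we have $u[0]\in\cH^s$ and $u-Su_0$ is the restriction of an element of $X^{s,b}$. These spaces are defined in Section~\ref{s:X}.

The following theorem is due to Gavrus, Jao and Tataru \cite[Theorem 1.1]{GJT}.

\begin{theorem}\label{t:main}
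Let $1<s\le2$ and $R>0$. There is $T>0$ such that the following holds for all data $u[0]:\R^2\to TM$ with $\|u[0]\|_{\cH^s}\le R$.
\begin{enumerate}
\item[(a)] There is an admissible wave map $u$ with these data and with $u[\cdot]\in C([-T,T];\cH^s)$. It satisfies $\|u[t]\|_{\cH^s}\ls_R\|u[0]\|_{\cH^s}$.
\item[(b)] It is the only admissible solution. If $s=2$, it is the only solution with $u[\cdot]\in C([-T,T];\cH^2)$.
\item[(c)] Two such solutions satisfy $\dist_s(u[t],\tilde u[t])\ls_R\dist_s(u[0],\tilde u[0])$ for $|t|\le T$.
\item[(d)] If $u[0]\in\cH^\sigma$ with $s\le\sigma\le n$, then $u[\cdot]\in C([-T,T];\cH^\sigma)$.
\end{enumerate}
\end{theorem}

By (c) and (d), rough solutions are also the unique limits of $\cH^2$ solutions. We deduce Theorem~\ref{t:main} from a statement about \eqref{NLW}. Its last part contains the small data result \cite[Theorem 1.2]{GJT} for wave maps in a coordinate chart.

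\begin{theorem}\label{t:sys}
Statements (a)--(d) hold for the system \eqref{NLW} with $\R^m$-valued data. Moreover, if $u[0]$ is small in $H^s\times H^{s-1}$, then the solution exists on $[-1,1]$, and it is a Lipschitz function of $u[0]$ with values in $C([-1,1];H^s)\cap C^1([-1,1];H^{s-1})$.
\end{theorem}

\subsection{Previous works}
On Minkowski space, well-posedness above scaling was proved by Klainerman and Machedon \cite{KM} and, in two dimensions, by Klainerman and Selberg \cite{KS}. Variable coefficient $X^{s,b}$ spaces were introduced by Tataru \cite{T96} and developed by Geba and Tataru \cite{GT}. A spectral definition on compact manifolds appears in \cite{BGT}. See \cite{GJT} for higher dimensions and for the critical problem.

The only earlier proof of Theorem~\ref{t:main} known to us is that of \cite{GJT}. It extends the optimal bilinear $L^2$ estimates of \cite{T01} to curved backgrounds. For this it combines Smith's wave packet parametrix \cite{Sm} with energy estimates on null hypersurfaces, microlocalized by operators transported along the Hamilton flow. Iterated paradifferential expansions then give a Moser estimate. The recent bilinear $L^p$ estimates of Schippa and Tataru \cite{ST} for rough metrics also rest on wave packets.

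From \cite{GJT} we keep the reduction to four nonlinear estimates and the two-term norm used for persistence of regularity. We use none of its results. We do not recover its optimal bilinear estimates, which are of independent interest.

Physical space proofs of bilinear wave estimates were given by Klainerman, Rodnianski and Tao \cite{KRT}. Closest to our argument is the work of Wang and Zhou \cite{WZ}, who derive flat null form estimates from a div-curl lemma. Identity \eqref{divcurl} below is that lemma. It is also a form of the interaction Morawetz identity, used for bilinear estimates by Planchon and Vega \cite{PV} and, with variable coefficients, by Ifrim and Tataru \cite{IT}.

Three other devices are borrowed. Summing sharp estimates over short time intervals comes from the theory of Strichartz estimates for rough metrics \cite{BC,TII}. The angular Whitney decomposition is as in \cite{TVV,T01}. Controlling a composition through the growth of $e^{iw}$ is classical in the symbolic calculus of Banach algebras \cite{Ka}.

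\subsection{Reduction of Theorem \ref{t:main} to Theorem \ref{t:sys}}
The next proposition, proved in Section~\ref{s:uniq}, gives both uniqueness and the constraint $u\in M$.

\begin{proposition}\label{p:uniq}
Let $B$ satisfy the same assumptions as $\Gamma$. Suppose that $u,\tilde u$ are admissible on $J$, that $u[0]=\tilde u[0]$, and that
\[
\Box(u-\tilde u)=B(u)Q(u,u)-B(\tilde u)Q(\tilde u,\tilde u).
\]
Then $u=\tilde u$. Also, every solution of \eqref{NLW} with $u[\cdot]\in C(J;\cH^2)$ is admissible.
\end{proposition}

Let $u$ be the solution given by Theorem~\ref{t:sys} with $\Gamma=\Pi''$ and data in $TM$. The construction below makes $\|u(t)-u_0\|_{L^\infty}$ small when $T$ is small, so $\tilde u=\Pi(u)$ takes values in $M$. The difference $u-\tilde u$ has zero data, and by the chain rule
\[
\Box(u-\tilde u)=B(u)Q(u,u),\qquad B=-\Pi'\,\Pi''.
\]
The estimates of the next subsection place the right side in $X^{s-1,b-1}$. Hence $\tilde u$ is admissible, by Proposition~\ref{p:lin} and linear uniqueness. Finally $B(\tilde u)Q(\tilde u,\tilde u)=0$, because the second fundamental form is normal to $M$. Proposition~\ref{p:uniq} gives $u=\tilde u$, so $u$ is a wave map.

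\subsection{Proof of Theorem \ref{t:sys}}\label{s:fixed}
Put $\delta=(s-1)/20$ and $b=\frac12+\delta$. For $s\le\sigma\le n$ and $0\le\theta\le1$ define
\[
\|u\|_X^2=\|u\|_{X^{s,b}}^2+\theta^2\|u\|_{X^{\sigma,b}}^2,\qquad
\|F\|_N^2=\|F\|_{X^{s-1,b-1}}^2+\theta^2\|F\|_{X^{\sigma-1,b-1}}^2 .
\]
All constants will be independent of $\theta$, and we take $\theta=0$ except in the proof of (d). Let $\|a\|_\cM$ be the norm of multiplication by $a$ on $N$.

Section~\ref{s:X} shows that $X\subset CH^s\cap C^1H^{s-1}$, that $\Box:X\to N$, and that the Cauchy problem $\Box u=F\in N$ can be solved in $X$ for $|t|<1$. The nonlinear estimates are:
\begin{align}
&\emph{Algebra property:}&\|uv\|_X&\ls\|u\|_X\|v\|_X,\label{alg}\\
&\emph{Product estimate:}&\|u\|_\cM&\ls\|u\|_X,\label{prod}\\
&\emph{Null form estimate:}&\|Q(u,v)\|_N&\ls\|u\|_X\|v\|_X,\label{nf}\\
&\emph{Moser estimate:}&\|G(\cdot,w)\|_\cM&\le C(\|w\|_X)\,\|G\|_{C^{n_1}}.\label{moser}
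\end{align}
In \eqref{moser}, $G(z,y)$ is smooth, $w$ is a real vector valued function, and $n_1$ is a large integer. Estimate \eqref{nf} follows from \eqref{nullid}, \eqref{alg} and \eqref{prod}. The other three are proved in Sections~\ref{s:alg}--\ref{s:moser}.

\emph{Step 1: Scaling.} Replace $u(z)$ and $g(z)$ by $u(Tz)$ and $g(Tz)$, with $T\le1$ dyadic. The bounds on $g$ remain uniform, and the coefficients $h^l=\pt_jg^{jl}$ gain a factor $T$. With $\gamma=(s-1)/2$ and $\epsilon=T^\gamma R$, the new data satisfy
\[
\|(\nabla u_0,u_1)\|_{L^2}\le R,\qquad\|(\nabla u_0,u_1)\|_{\dot H^\gamma\cap\dot H^{s-1}}\ls\epsilon .
\]
Let $\chi(t)$ be a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Write
\[
u=\phi+w,\qquad\phi=Su_0+t\chi(t/2)Su_1 .
\]
Then $\|w[0]\|_{H^s\times H^{s-1}}\ls\epsilon$. By Bernstein's inequality (note $\gamma<1$), for each $i$ we have
\[
\|\pt\phi\|_{C^i}\ls\epsilon,\qquad\|\chi\pt\phi\|_{H^i}\ls R,\qquad\|\chi\pt^2\phi\|_{H^i}\ls\epsilon .
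\]

\emph{Step 2: Contraction.} For $|t|<1$ the equation reads
\[
\Box w=\cF(\phi,w):=\Gamma(\phi+w)\big[Q(w,w)+2Q(\phi,w)+\chi Q(\phi,\phi)\big]-\chi\Box\phi .
\]
Since $H^{\sigma-1}\subset X^{\sigma-1,b-1}$ and $X^{\sigma,b}\subset H^\sigma$, Step 1 and \eqref{hmult} give
\[
\|Q(\phi,w)\|_N\ls\epsilon\|w\|_X,\qquad\|\chi Q(\phi,\phi)\|_N+\|\chi\Box\phi\|_N\ls\epsilon(1+R).
\]
The factor $\Gamma(\phi+w)$ is covered by \eqref{moser}. For differences we use \eqref{prod}, \eqref{moser} and
\[
\Gamma(\phi+w)-\Gamma(\tilde\phi+\tilde w)=(\phi-\tilde\phi+w-\tilde w)\cdot G(z,w,\tilde w),
\]
where $G$ is an average of $\Gamma'$. Thus, if $\epsilon(1+R)\le\varrho\le1$ and $\|w\|_X,\|\tilde w\|_X\le\varrho$, then
\begin{align*}
\|\cF(\phi,w)\|_N&\ls\varrho^2+\epsilon(1+R),\\
\|\cF(\phi,w)-\cF(\tilde\phi,\tilde w)\|_N&\ls\varrho\|w-\tilde w\|_X+\dist_s(u[0],\tilde u[0]).
\end{align*}
Take $\varrho=C\epsilon(1+R)$ with $C$ large, and then $T$ small. By Proposition~\ref{p:lin} we obtain a contraction on the ball of radius $\varrho$ in $X$, whose fixed point is Lipschitz in the data. This proves existence and (c). The bound in (a) follows on replacing $R$ by the actual size of the data, with the same $T$. Part (b) is Proposition~\ref{p:uniq}.

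\emph{Step 3: Regularity and small data.} If $u[0]\in\cH^\sigma$, choose $\theta>0$ with $\theta\|w[0]\|_{H^\sigma\times H^{\sigma-1}}\le\epsilon$. Step 2 applies with the same $T$, and the new fixed point is the old one. This proves (d). For small data, run Step 2 with $T=1$ and $\phi=0$. \qed

\subsection{Main ideas}
The following count is only motivation. Take free waves $u,v$ of unit $L^2_x$ norm and frequencies $\lambda\gg\mu$, meeting at angle $\alpha$. The algebra property requires $\|uv\|_{X^{0,1/2}}\ls\mu^{1+}$. The product has modulation $\mu\alpha^2$, so it is enough to know that
\begin{equation}\label{weak}
\|uv\|_{L^2}\ls\mu^{\frac12}\alpha^{-1}.
\end{equation}
The optimal bound is $\mu^{1/2}\alpha^{-1/2}$. We may therefore prove the optimal bound only on time intervals of length $\alpha$, and add up the squares.

On that time scale the metric and the directions of the waves change by only $O(\alpha)$. Fixed Fourier multipliers can then replace transported ones. These multipliers raise the modulation to $\alpha^{-1}$, which is harmless when $\alpha\ge\mu^{-1/3}$. At $\alpha=\mu^{-1/3}$, Bernstein's inequality already gives \eqref{weak}. So the wave packet scale $\mu^{-1/2}$ is never reached.

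To prove the short time bound we use the \emph{charge current} $g^{jl}\im(\bar u\pt_lu)$. For a wave with spacetime frequency near the direction $\omega$, a local average of this current points in the direction $g^{jl}\omega_l$. Different $\omega$ give transversal currents simply because $g$ is invertible, and the div-curl identity turns transversality into a bilinear bound. We never need to locate the light cone.

\subsection{Notations and preliminaries}
The \emph{spectrum} of a function is the support of its Fourier transform in $\zeta=(\tau,\xi)\in\R^3$, and $D=-i\pt$. An unmarked norm is that of $L^2(\R^3)$. Sobolev norms of functions of $z$ are taken on $\R^3$, and $CH^s$ means $C(\R;H^s(\R^2))$.

The numbers $\lambda,\mu,\nu,d\ge1$ are dyadic. We use radial \emph{spacetime} Littlewood--Paley projections $P_\lambda$, supported in $\lambda/2\le|\zeta|\le2\lambda$ (in $|\zeta|\le2$ if $\lambda=1$). Put $u_\lambda=P_\lambda u$ and $\tP_\lambda=\sum_{\lambda/4\le\nu\le4\lambda}P_\nu$. A \emph{$\lambda$-bump} is a multiplier $p(D/\lambda)$ with $p$ in a bounded subset of $C_c^\infty$. Let $S_\lambda$ be a real radial $\lambda$-bump equal to $1$ for $|\zeta|\le16\lambda$, and let $k_\lambda(z)=\lambda^3\jb{\lambda z}^{-10}$.

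Products with distributions are understood as products of $H^1_{loc}$ functions with elements of $H^{-1}$. This product is local and continuous, so it suffices to prove estimates for finite Littlewood--Paley sums.

\emph{Bounds on the metric.} Write $\Box=g^{jl}\pt_j\pt_l+h^l\pt_l$. By \eqref{G} and Cauchy--Schwarz in $t$,
\begin{equation}\label{gl}
\|P_\lambda g\|_{L^\infty}\ls\lambda^{\frac12-n}.
\end{equation}
Thus $g$ is bounded in $C^{n-1}$. Moreover
\begin{equation}\label{hmult}
\|hu\|_{H^\gamma}\ls\|u\|_{H^\gamma},\qquad0\le\gamma\le n-1 .
\end{equation}
For $\gamma=n-1$ this follows from the Leibniz rule: the term $(\pt^{n-1}h)u$ is handled by \eqref{G} and the embedding $H^1\subset L^\infty L^2$ on unit time intervals. The other cases follow by interpolation.

If $p$ is a $\lambda$-bump with kernel $K$, then $[g,p]$ has kernel $O(|z-z'||K(z-z')|)$. Hence
\begin{equation}\label{comm}
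|[\Box,p]y|\ls\lambda\,k_\lambda*|y|\qquad\text{if $y$ has spectrum in }|\zeta|\ls\lambda .
\end{equation}

\emph{The energy inequality.} The only fact about wave equations that we quote is the classical energy theory for Lipschitz coefficients (see for example \cite{Me}). For data in $H^1\times L^2$ and $F\in L^1_{loc}L^2$, the equation $\Box u=F$ has a unique solution in $CH^1\cap C^1L^2$. There is an energy $e(t)\simeq\|\pt u(t)\|_{L^2_x}^2$ with
\begin{equation}\label{energy}
|e'(t)|\ls e(t)+\|\pt u(t)\|_{L^2_x}\|\Box u(t)\|_{L^2_x}.
\end{equation}

\section{Curved $X^{s,b}$ spaces}\label{s:X}

\subsection{Definitions}
The operator $A_\lambda=\lambda^{-1}S_\lambda\Box S_\lambda$ is self-adjoint on $L^2(\R^3)$, with norm $O(\lambda)$. Its spectral parameter plays the role of modulation.

\begin{definition}
For $|b|\le1$ let
\[
\|u\|_{\lambda,b}=\|\jb{A_\lambda}^bu\|,\qquad
\|u\|_{X^{s,b}}^2=\sum_\lambda\lambda^{2s}\|u_\lambda\|_{\lambda,b}^2 .
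\]
A \emph{$(\lambda,d)$-atom} is a function $u$ with spectrum in the support of $\tP_\lambda$ such that
\[
\|u\|\le d^{-\frac12},\qquad\|\Box u\|\le\lambda d^{\frac12}.
\]
\end{definition}

The norms $\|\cdot\|_{\lambda,b}$ and $\|\cdot\|_{\lambda,-b}$ are dual, and are invariant under complex conjugation. The space $X^{s,b}$ lies between $H^s$ and $H^{s+b}$. A dyadic rescaling of $u$ and $g$ only shifts $\lambda$ and multiplies $A_\lambda$ by a constant, so it preserves admissibility. By \eqref{comm},
\begin{equation}\label{b1}
\|u\|_{\lambda,1}\simeq\|u\|+\lambda^{-1}\|\Box u\|\qquad\text{if $u$ has spectrum in }|\zeta|\le16\lambda .
\end{equation}

\subsection{Basic properties}

\begin{lemma}\label{l:T}
Let $\nu\simeq\lambda\gtrsim\mu$. Let $p,q$ be $\lambda$-bumps supported in $|\zeta|\le16\lambda$ and $|\zeta|\le16\nu$ respectively. Let $a\in L^\infty$ have spectrum in $|\zeta|\ls\mu$, and put $\cT y=q(a\,py)$. Then
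\begin{align}
\|\nu A_\nu\cT y-\lambda\cT A_\lambda y\|&\ls\lambda\mu\|a\|_{L^\infty}\|y\|,\label{inter}\\
\|(\mu+|A_\nu|)^b\cT y\|&\ls\|a\|_{L^\infty}\|(\mu+|A_\lambda|)^by\|,\qquad|b|\le1.\label{Tb}
\end{align}
\end{lemma}

\begin{proof}
We have $\nu A_\nu\cT-\lambda\cT A_\lambda=S_\nu[\Box,\cT]S_\lambda$. So \eqref{inter} follows from \eqref{comm} and the formula $[\Box,a]y=2Q(a,y)+y\Box a$. This gives \eqref{Tb} for $b=1$. The same bound for $\cT^*$ gives $b=-1$, and we interpolate.
\end{proof}

The case $a=1$, $\mu=1$ shows that such bumps are bounded from $\|\cdot\|_{\lambda,b}$ to $\|\cdot\|_{\nu,b}$. In particular,
\begin{equation}\label{synth}
\Big\|\sum_\lambda\tP_\lambda y_\lambda\Big\|_{X^{s,b}}^2\ls\sum_\lambda\lambda^{2s}\|y_\lambda\|_{\lambda,b}^2
\end{equation}
for arbitrary $y_\lambda\in L^2$, and $P_{>K}u\to0$ in $X^{s,b}$ as $K\to\infty$. The spectral theorem gives the \emph{atomic decomposition}
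\begin{equation}\label{atoms}
u_\lambda=\sum_{d\ls\lambda}\tP_\lambda\mathbf 1_{[d,2d)}(\jb{A_\lambda})u_\lambda .
\end{equation}
By \eqref{b1}, its $d$-th term is $O(d^{1/2-b}\|u_\lambda\|_{\lambda,b})$ times a $(\lambda,d)$-atom.

\begin{lemma}\label{l:emb}
Atoms satisfy $\|u\|_{L^\infty L^2}\ls1$. If $b>\frac12$, then $\|u_\lambda\|_{L^\infty L^2}\ls\|u_\lambda\|_{\lambda,b}$. If also $s>1$, then $X^{s,b}\subset CH^s\cap C^1H^{s-1}$, with bounds uniform in time.
\end{lemma}

\begin{proof}
For an atom, integrating \eqref{energy} gives
\[
\|\pt u\|_{L^\infty L^2}^2\ls\|\pt u\|^2+\|\pt u\|\|\Box u\|\ls\lambda^2 .
\]
If $\lambda\ge8$, then $u$ is obtained by applying bumps to $\lambda^{-1}\pt u$. If $\lambda<8$, use Bernstein's inequality. The second claim now follows from \eqref{atoms}. For the third, note that $u_\lambda(t)$ has spatial frequency at most $2\lambda$, and that $s-1>0$. Hence the series for $u(t)$ and $\pt u(t)$ converge uniformly in $H^s$ and $H^{s-1}$ respectively.
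\end{proof}

\subsection{Linear mapping properties}

\begin{proposition}\label{p:lin}
Let $1<s\le n$ and $\frac12<b\le1$. Then $\Box:X^{s,b}\to X^{s-1,b-1}$. There is a linear operator, independent of $s$ and $b$, which assigns to $(u_0,u_1,F)$ a function $u$ with $u[0]=(u_0,u_1)$, $\Box u=F$ for $|t|<1$, and
\[
\|u\|_{X^{s,b}}\ls\|(u_0,u_1)\|_{H^s\times H^{s-1}}+\|F\|_{X^{s-1,b-1}} .
\]
\end{proposition}

For real data and real $F$ we take the real part of $u$.

\begin{proof}
\textbf{(1)} We first show that
\begin{equation}\label{global}
\sum_\lambda\lambda^{2s-2}\|\lambda A_\lambda u_\lambda-P_\lambda\Box u\|^2\ls\|u\|_{H^s}^2 .
\end{equation}
The difference equals $S_\lambda[\Box,P_\lambda]u$. The terms containing $h$ are bounded separately by \eqref{hmult}. The term $[g,P_\lambda]\pt^2\tP_\lambda u$ has norm $O(\lambda\|\tP_\lambda u\|)$.

There remain the terms $P_\lambda(g\pt^2u_\nu)$ with $\nu\notin[\lambda/4,4\lambda]$. Only frequencies $\gtrsim\max(\lambda,\nu)$ of $g$ contribute to them, so \eqref{gl} gives
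\[
\lambda^{s-1}\|P_\lambda(g\pt^2u_\nu)\|\ls\max(\lambda,\nu)^{-\frac12}\nu^s\|u_\nu\| .
\]
This proves \eqref{global}. It follows that $\Box:X^{s,b}\to X^{s-1,b-1}$, and that
\begin{equation}\label{Xs1}
\|u\|_{X^{s,1}}\ls\|u\|_{H^s}+\|\Box u\|_{H^{s-1}} .
\end{equation}

\textbf{(2)} Suppose that $F\in H^{s-1}$, and let $u$ be the energy solution. We claim that
\[
\|\chi u\|_{H^s}+\|\Box(\chi u)\|_{H^{s-1}}\ls\|u[0]\|_{H^s\times H^{s-1}}+\|F\|_{H^{s-1}},\qquad1\le s\le n .
\]
For $s=1$ this is \eqref{energy}. For $s=n$, divide the equation by $g^{00}$, differentiate up to $n-1$ times in $x$, and use \eqref{energy} with \eqref{G}. This bounds $\pt u$ in $CH^{n-1}$ locally in time. The equation then gives the remaining time derivatives, and \eqref{hmult} controls $\Box(\chi u)$. Interpolation proves the claim. By \eqref{Xs1}, $\chi u\in X^{s,1}$.

\textbf{(3)} For general $F$ put
\[
y_\lambda=\lambda^{-1}(A_\lambda+i)^{-1}F_\lambda,\qquad v=\sum_\lambda\tP_\lambda y_\lambda .
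\]
Then $\|y_\lambda\|_{\lambda,b}=\lambda^{-1}\|F_\lambda\|_{\lambda,b-1}$, so $v\in X^{s,b}$ by \eqref{synth}. Since $\lambda A_\lambda y_\lambda=F_\lambda-i\lambda y_\lambda$, estimate \eqref{inter} gives
\[
\|\nu A_\nu P_\nu v-F_\nu\|\ls\nu\sum_{\lambda\simeq\nu}\|y_\lambda\| .
\]
By \eqref{global}, $\|F-\Box v\|_{H^{s-1}}\ls\|F\|_{X^{s-1,b-1}}$. Now add to $v$ the function from part (2) with source $F-\Box v$ and data $(u_0,u_1)-v[0]$.
\end{proof}

\section{Angular localization and transversality}\label{s:trans}

This section and Proposition~\ref{p:atoms} use only the Lipschitz bound on the metric.

\subsection{Boxes and majorants}
Let $c\le\frac1{10}$ be a small absolute constant, fixed in Lemma~\ref{l:maj}. Let $0<\alpha\le c$, and let $\lambda$, not necessarily dyadic, satisfy $\lambda\alpha^2\gtrsim1$. Given a unit vector $\omega\in\R^3$, let $\Lambda$ act as $c\lambda$ on $\omega$ and as $\alpha\lambda$ on $\omega^\perp$. The \emph{$(\lambda,\alpha)$-box} with direction $\omega$ is
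\[
\{\lambda\omega+\Lambda y:\ |y|\le3\}.
\]
Its \emph{enlargement} is given by $|y|\le5$. A symbol $p$ is \emph{adapted} to the box if $y\mapsto p(\lambda\omega+\Lambda y)$ and its derivatives are bounded for $|y|\le5$. Examples are $\zeta/\lambda$, $\lambda/|\zeta|$, $\lambda/(\omega\cdot\zeta)$ and $\alpha^{-1}(\zeta/|\zeta|-\omega)$.

For any $F\in L^2$ we define the \emph{majorant} relative to the box by
\[
F^*=(k*|F|^2)^{\frac12},\qquad k(z)=\det\Lambda\,\jb{\Lambda z}^{-10}.
\]
Then $\|F^*\|\simeq\|F\|$, and
\begin{equation}\label{slow}
F^*(z+z')\simeq F^*(z)\qquad\text{if }|\Lambda z'|\le1 .
\end{equation}

\begin{lemma}\label{l:maj}
Let $u$ have spectrum in the box.
\begin{enumerate}
\item[(i)] If $p$ is adapted, then $|p(D)u|+(p(D)u)^*\ls u^*$.
\item[(ii)] The vector $Y=k*\im(\bar u\,\pt u)$ has the form $Y=\lambda(u^*)^2(a\omega+O(\alpha))$, with $\frac12\le a(z)\le2$.
\item[(iii)] $|\Box u|\ls(\Box u)^*+\lambda\alpha^{-1}u^*$.
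\end{enumerate}
\end{lemma}

\begin{proof}
After cutting $p$ off to the enlargement, its kernel is $O(k)$. So (i) follows from Cauchy--Schwarz and $k*k\ls k$. The constant does not depend on $\Lambda$, and in particular not on $c$.

Apply (i) to the symbol $\Lambda^{-1}(\zeta-\lambda\omega)$. This gives
\[
\big|\Lambda^{-1}\big(Y-\lambda\omega(u^*)^2\big)\big|=\big|k*\re\big(\bar u\,\Lambda^{-1}(D-\lambda\omega)u\big)\big|\le C(u^*)^2
\]
with $C$ absolute. Choosing $c\le1/(2C)$ proves (ii).

For (iii), let $K$ be the kernel of an adapted cutoff equal to $1$ on the box. Then $K*u=u$, and $|z||K(z)|\ls(\lambda\alpha)^{-1}k(z)$. As $g$ is Lipschitz,
\[
|\Box u-K*\Box u|\ls(\lambda\alpha)^{-1}k*|\pt^2u|+k*|\pt u|\ls\lambda\alpha^{-1}u^* .\qedhere
\]
\end{proof}

We call $f\ge0$ a \emph{$\nu$-weight} if $f(z+z')\simeq f(z)$ for $|z'|\le\nu^{-1}$. The following is a form of Bernstein's inequality.

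\begin{lemma}\label{l:bern}
Let $G^*$ be a majorant relative to a $(\mu,\alpha)$-box, let $f$ be a $\nu$-weight, and put $\eta=\min(\mu,\nu)$. Then for each $t$,
\[
\|G^*f\|_{L^2_x}\ls(\eta\mu\alpha)^{\frac12}\|G^*\|_{L^2_x}\|f\|_{L^2_x}.
\]
\end{lemma}

\begin{proof}
Rotate $x$ so that the $x_2$-axis is orthogonal to the direction of the box. By \eqref{slow}, $G^*$ varies slowly on the scale $\mu^{-1}$ in $x_1$ and on the scale $(\mu\alpha)^{-1}$ in $x_2$. Hence
\[
\|G^*\|_{L^\infty_x}\ls\mu\alpha^{\frac12}\|G^*\|_{L^2_x},\qquad\|G^*\|_{L^\infty_{x_2}L^2_{x_1}}\ls(\mu\alpha)^{\frac12}\|G^*\|_{L^2_x}.
\]
Use the first bound if $\mu\le\nu$. Otherwise use the second, with $\|f\|_{L^2_{x_2}L^\infty_{x_1}}\ls\nu^{1/2}\|f\|_{L^2_x}$.
\end{proof}

\subsection{Local energies}
Partition the time axis into intervals $I$ of length $\alpha$, with centers $t_I$. For $u$ at frequency $\lambda$ put
\[
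\psi_I(t)=\jb{(t-t_I)/\alpha}^{-1},\qquad\|F\|_I=\|\psi_IF\|,\qquad
E_I(u)=\alpha^{-1}\|u\|_I^2+\lambda^{-1}\|u\|_I\|\Box u\|_I .
\]
We have $\sum_I\psi_I^2\simeq1$. Since $\lambda\alpha^2\gtrsim1$, we also have $\psi_I(t)\ls\psi_I(t')\jb{\Lambda(z-z')}$. Therefore convolution with a kernel of size $O(\jb{\Lambda z}k)$ is bounded on both $L^2(\psi_I^2dz)$ and $L^1(\psi_I^2dz)$. The same holds for $\lambda$-bumps. We use these facts freely.

\begin{lemma}\label{l:locen}
If $u$ has spectrum in a $(\lambda,\alpha)$-box, then $\|u^*(t)\|_{L^2_x}^2\ls E_I(u)$ for $t\in I$.
\end{lemma}

\begin{proof}
Integrating the derivative of $\psi_I^2e$ and using \eqref{energy} gives
\[
\|\psi_I\pt u\|_{L^\infty L^2}^2\ls\alpha^{-1}\|\pt u\|_I^2+\|\pt u\|_I\|\Box u\|_I\ls\lambda^2E_I(u).
\]
The left side controls $\|(\pt u)^*(t)\|_{L^2_x}^2$ for $t\in I$. Finally $u^*\ls\lambda^{-1}(\pt u)^*$ by Lemma~\ref{l:maj}(i).
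\end{proof}

\begin{lemma}\label{l:square}
Let $p_\kappa$ be multipliers adapted to and supported in $(\lambda,\alpha)$-boxes whose enlargements have bounded overlap. Let $u$ have spectrum in $|\zeta|\ls\lambda$, and put $u_\kappa=p_\kappa u$. Then
\[
\sum_\kappa\|u_\kappa\|_I^2\ls\|u\|_I^2,\qquad
\sum_\kappa\|\Box u_\kappa\|_I^2\ls\|\Box u\|_I^2+\lambda^2\alpha^{-2}\|u\|_I^2 .
\]
Consequently $\sum_\kappa E_I(u_\kappa)\ls E_I(u)$.
\end{lemma}

\begin{proof}
Given any $F$, write $F=\ell G$ with $\ell=1+i(t-t_I)/\alpha$, so that $\|G\|=\|F\|_I$. Then
\[
p_\kappa F=\ell\,p_\kappa G+\alpha^{-1}(\pt_\tau p_\kappa)(D)G,\qquad|\pt_\tau p_\kappa|\ls(\lambda\alpha)^{-1}\ls\alpha .
\]
Plancherel's theorem gives
\begin{equation}\label{sq}
\sum_\kappa\|p_\kappa F\|_I^2\ls\|F\|_I^2 .
\end{equation}

Next, mollify to write $g=g'+g''$, where $g'$ is Lipschitz with spectrum in $|\zeta|\le\lambda\alpha$, and $|g''|\ls(\lambda\alpha)^{-1}$. Let $\tilde p_\kappa$ be an adapted cutoff to the enlargement, equal to $1$ for $|y|\le4$. Then
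\[
\Box u_\kappa=p_\kappa\Box u+[h,p_\kappa]\pt u+[g'',p_\kappa]\pt^2u+[g',p_\kappa]\tilde p_\kappa\pt^2u .
\]
For the first three terms, expand the commutators and use \eqref{sq}. In the last term, $[g',p_\kappa]$ has kernel $O((\lambda\alpha)^{-1}k)$, and we use \eqref{sq} for $\tilde p_\kappa$. The bound for $E_I$ follows by Cauchy--Schwarz.
\end{proof}

\subsection{The transversal estimate}

\begin{proposition}\label{p:trans}
There is $C_0$, depending only on the bounds for $g$, with the following property. Let $u$ and $v$ have spectra in a $(\lambda,\alpha)$-box and a $(\mu,\alpha)$-box, whose directions satisfy $|\omega\wedge\omega'|\ge C_0\alpha$. Let $f$ be a $\nu$-weight, and assume $\eta=\min(\mu,\nu)\gtrsim\alpha^{-1}$. Then
\[
\int_{I\times\R^2}u^*v^*f\,dz\ls\Big(\frac\eta\alpha\Big)^{\frac12}E_I(u)^{\frac12}E_I(v)^{\frac12}\|f\|_I .
\]
\end{proposition}

\begin{proof}
\textbf{(1)} \emph{Conservation of charge.} Let $J^j=g^{jl}Y_l$, with $Y$ as in Lemma~\ref{l:maj}. Since $\im(\pt_j\bar u\,\pt_lu)$ is antisymmetric in $j,l$,
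\[
\dv J=h^lY_l+g^{jl}\,k*\im(\bar u\,\pt_j\pt_lu).
\]
Moving $g$ inside the convolution gives
\[
\alpha^{-1}|J|+|\dv J|\ls(\jb{\Lambda z}k)*\big(|u||\Box u|+\alpha^{-1}|u||\pt u|+(\lambda\alpha)^{-1}|u||\pt^2u|\big).
\]
Cover $I\times\R^2$ by balls $B$ of radius $\alpha$, centered in this slab, such that the $3B$ have bounded overlap. Let $\chi_B\ge0$ be a cutoff at scale $\alpha$, equal to $1$ on $2B$ and supported in $3B$. Then
\begin{equation}\label{eB}
e_B:=\lambda^{-1}\|\dv(\chi_BJ)\|_{L^1}\qquad\text{satisfies}\qquad\sum_Be_B\ls E_I(u).
\end{equation}
Define $J'$ and $e_B'$ in the same way from $v$.

\textbf{(2)} \emph{Transversality.} Fix $B$, and let $g_B$ be the matrix $(g^{jl})$ at its center. On $3B$ we have $(g^{jl})=g_B+O(\alpha)$, so Lemma~\ref{l:maj}(ii) gives
\[
J=\lambda(u^*)^2\big(a\,g_B\omega+O(\alpha)\big),\qquad J'=\mu(v^*)^2\big(a'g_B\omega'+O(\alpha)\big).
\]
The vectors $g_B\omega$ and $g_B\omega'$ have size $\simeq1$, and span lines at an angle $\gtrsim C_0\alpha$. After possibly changing the sign of $J'$, there are orthonormal coordinates $(y_0,y_1,y_2)$ in which they point along
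\[
(\cos\vartheta,-\sin\vartheta,0)\quad\text{and}\quad(\cos\vartheta,\sin\vartheta,0),\qquad C_0\alpha\ls\vartheta\le\pi/4 .
\]
If $C_0$ is large, then on $3B$ we have, in these coordinates,
\begin{equation}\label{signs}
J^0\gtrsim\lambda(u^*)^2,\quad-J^1\gtrsim\alpha\lambda(u^*)^2,\qquad
J'^0\gtrsim\mu(v^*)^2,\quad J'^1\gtrsim\alpha\mu(v^*)^2 .
\end{equation}

\textbf{(3)} \emph{The div-curl identity.} Integrate out $y_2$, setting
\[
Z=\int\chi_B\,(J^0,J^1)\,dy_2,\qquad\rho=\int\chi_B(u^*)^2\,dy_2,
\]
and define $Z',\rho'$ likewise. Then $Z$ is a compactly supported vector field on the $(y_0,y_1)$-plane, and $\|\dv Z\|_{L^1}\le\lambda e_B$. Since $Z^0\ge0$, we also have $\sup_{y_0}\|Z^0\|_{L^1_{y_1}}\le\lambda e_B$. The same holds for $Z'$, with $\mu e_B'$. Direct differentiation gives
\begin{equation}\label{divcurl}
\begin{split}
\frac d{dy_0}\iint_{y_1<y_1'}Z^0(y_1)Z'^0(y_1')
={}&\int\big(Z^0Z'^1-Z^1Z'^0\big)\,dy_1\\
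&+\iint_{y_1<y_1'}\big(\dv Z(y_1)\,Z'^0(y_1')+Z^0(y_1)\dv Z'(y_1')\big).
\end{split}
\end{equation}
Integrate in $y_0$. The left side contributes zero and the last term at most $2\lambda\mu e_Be_B'$ in absolute value. By \eqref{signs},
\[
\alpha\iint\rho\rho'\,dy_0\,dy_1\ls e_Be_B' .
\]

\textbf{(4)} \emph{Summation.} One of $v^*$ and $f$ is an $\eta$-weight, and $\eta^{-1}\ls\alpha$. On any line $L$ parallel to the $y_2$-axis, its supremum over $L\cap B$ is therefore $\ls\eta^{1/2}$ times its $L^2(L\cap2B)$ norm. Put the other two factors in $L^2(L\cap B)$, and then use Cauchy--Schwarz in $(y_0,y_1)$. This yields
\[
\int_Bu^*v^*f\ls\eta^{\frac12}\Big(\iint\rho\rho'\Big)^{\frac12}\|f\|_{L^2(2B)}\ls\Big(\frac\eta\alpha\Big)^{\frac12}(e_Be_B')^{\frac12}\|f\|_{L^2(2B)} .
\]
Sum over $B$ using \eqref{eB}.
\end{proof}

\section{The algebra property}\label{s:alg}

From now on $s,\delta,b,X,N$ are as in Section~\ref{s:fixed}. We write $\beta$ for either of the exponents $\frac12\pm\delta$, that is, for $b$ or $1-b$. As before, $\eta=\min(\mu,\nu)$. The proof of \eqref{alg} rests on the next two propositions.

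\begin{proposition}\label{p:atoms}
Let $u$ be a $(\lambda,d_1)$-atom and $v$ a $(\mu,d_2)$-atom, where $8\le\mu\le\lambda$ and $d_1,d_2\ls\mu$. If $\nu\ge\mu^{1/3}$, then
\[
\|P_\nu(uv)\|_{\nu,\beta}\ls\mu^{1+2\delta}\log\mu .
\]
\end{proposition}

\begin{proposition}\label{p:dyadic}
For all $\mu\le\lambda$ and all $\nu$,
\[
\|P_\nu(u_\lambda v_\mu)\|_{\nu,\beta}\ls\mu^{1-\delta}\eta^{18\delta}\|u_\lambda\|_{\lambda,\beta}\|v_\mu\|_{\mu,1-b}.
\]
\end{proposition}

\subsection{Proof of \eqref{alg}}
The norm of $X$ corresponds to the frequency weight $W(\lambda)=(\lambda^{2s}+\theta^2\lambda^{2\sigma})^{1/2}$, and that of $N$ to $W(\lambda)/\lambda$. Uniformly in $\theta$,
\begin{equation}\label{W}
W(\lambda)\ge\lambda^s=\lambda^{1+20\delta},\qquad W(\nu)\ls(\nu/\lambda)^sW(\lambda)\quad\text{for }\nu\ls\lambda .
\end{equation}
By symmetry it suffices to consider $u_\lambda v_\mu$ with $\mu\le\lambda$. Then $\nu\ls\lambda$, and Proposition~\ref{p:dyadic} gives
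\[
W(\nu)\|P_\nu(u_\lambda v_\mu)\|_{\nu,b}\ls\frac\nu\lambda\,\mu^{-3\delta}\,W(\lambda)\|u_\lambda\|_{\lambda,b}\,\|v\|_X .
\]
Sum in $\mu$, and apply Schur's test in $(\lambda,\nu)$. \qed

\subsection{Proof of Proposition \ref{p:atoms}}
The left side vanishes unless $\nu\simeq\lambda$ or $\nu\ls\lambda\simeq\mu$. In both cases
\begin{equation}\label{tri}
\lambda\eta/\nu\simeq\mu .
\end{equation}
By \eqref{comm}, bumps map atoms to bounded multiples of atoms. Splitting into $O(1)$ pieces, we may assume that $u$ has spectrum in a ball of center $\zeta_u$ and radius $c|\zeta_u|/2$, with $|\zeta_u|\simeq\lambda$, and similarly for $v$. Boxes will be formed with the parameters $|\zeta_u|$ and $|\zeta_v|$, which we do not distinguish from $\lambda$ and $\mu$.

Take $C_0\ge1/c$ in Proposition~\ref{p:trans} to be a power of $2$. Put $d=\max(d_1,d_2)$, and choose a dyadic $\alpha_0\le1/C_0$ with
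\begin{equation}\label{a0}
\mu\alpha_0^3\simeq d .
\end{equation}
For all $\alpha\ge\alpha_0$ we then have $\mu\alpha^3\gtrsim d\ge1$ and $\eta\ge\mu^{1/3}\gtrsim\alpha^{-1}$. So Section~\ref{s:trans} applies at each such scale.

\medskip
\textbf{Step 1. (Bilinear angular decomposition)}
Give the set of lines through the origin of $\R^3$ the metric $\angle(\omega,\omega')=|\omega\wedge\omega'|$. For dyadic $\alpha$, let $\chi^\alpha_\omega$ be a smooth partition of unity on this set, subordinate to boundedly overlapping discs of radius $\alpha$ with centers $\omega$. Define
\[
m_\alpha(\zeta,\zeta')=\sum_{\angle(\omega,\omega')\le C_0\alpha}\chi^\alpha_\omega(\zeta)\chi^\alpha_{\omega'}(\zeta').
\]
Since $m_{1/C_0}=1$,
\[
1=m_{\alpha_0}+\sum_{\alpha_0\le\alpha<1/C_0}(m_{2\alpha}-m_\alpha).
\]
Expand $m_{2\alpha}-m_\alpha$ in the products $(\chi^{2\alpha}_{\omega_1}\chi^\alpha_\omega)(\zeta)\,(\chi^{2\alpha}_{\omega_1'}\chi^\alpha_{\omega'})(\zeta')$. For a nonzero product, $\angle(\omega_1,\omega_1')$ and $\angle(\omega,\omega')$ differ by at most $6\alpha$. Hence its coefficient is $0$ or $1$, and is $1$ only if $C_0\alpha<\angle(\omega,\omega')\le3C_0\alpha$.

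Multiply the angular cutoffs by bumps which equal $1$ on the two spectral balls and are supported in their doubles. We find that $uv$ is a sum of $O(\log\mu)$ terms
\[
w=\sum_\kappa u_\kappa v_\kappa,\qquad u_\kappa=p_\kappa u,\quad v_\kappa=q_\kappa v,
\]
each associated with a scale $\alpha\ge\alpha_0$. The families $p_\kappa$ and $q_\kappa$ are as in Lemma~\ref{l:square}, for $(\lambda,\alpha)$-boxes and $(\mu,\alpha)$-boxes respectively. Their directions satisfy $\angle(\omega_\kappa,\omega_\kappa')\le3C_0\alpha$, and one of the following holds:
\begin{itemize}
\item \emph{transversal case:} $\angle(\omega_\kappa,\omega_\kappa')\ge C_0\alpha$ for all $\kappa$;
\item \emph{parallel case:} $\alpha=\alpha_0$.
\end{itemize}
Fix one such $w$, and a $\nu$-weight $f$ with $\|f\|\ls1$.

\medskip
\textbf{Step 2. (Square sums)}
The definition of an atom and Lemma~\ref{l:emb} give
\begin{equation}\label{E}
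E_I(u)\ls1,\qquad\sum_IE_I(u)\ls\alpha^{-1}.
\end{equation}
By Lemmas~\ref{l:locen} and \ref{l:square}, summing over $I$ for the last two bounds,
\begin{equation}\label{sums}
\sup_t\sum_\kappa\|u_\kappa^*(t)\|_{L^2_x}^2\ls1,\qquad
\sum_\kappa\|u_\kappa^*\|^2\ls d_1^{-1},\qquad
\sum_\kappa\|\Box u_\kappa\|^2\ls\lambda^2\mu\alpha .
\end{equation}
In the last one we used $d_1+\alpha^{-2}\ls\mu\alpha$. The same bounds hold for $v$, with $(\mu,d_2)$ in place of $(\lambda,d_1)$. They also hold for $U=\lambda|D|^{-1}u$ and $V=\mu|D|^{-1}v$, which are bounded multiples of atoms.

\medskip
\textbf{Step 3. (The $L^2$ bound)}
We claim that
\begin{equation}\label{L2}
\int|w|f\ls\sum_\kappa\int u_\kappa^*v_\kappa^*f\ls\eta^{\frac12}\alpha^{-1}.
\end{equation}
In the transversal case, Proposition~\ref{p:trans}, Lemma~\ref{l:square} and \eqref{E} bound the sum by
\[
\Big(\frac\eta\alpha\Big)^{\frac12}\sum_IE_I(u)^{\frac12}E_I(v)^{\frac12}\|f\|_I\ls\eta^{\frac12}\alpha^{-1}.
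\]
In the parallel case, apply Lemma~\ref{l:bern} to $v_\kappa^*f$ at each time. Then use the second bound in \eqref{sums} for the factor of modulation $d$, and the first bound for the other factor. The result is $(\eta\mu\alpha)^{1/2}d^{-1/2}$, which is comparable to $\eta^{1/2}\alpha^{-1}$ by \eqref{a0}.

\medskip
\textbf{Step 4. (The null structure)}
We claim that
\begin{equation}\label{BoxL2}
\int|\Box w|f\ls\lambda\mu\alpha^2\cdot\eta^{\frac12}\alpha^{-1}.
\end{equation}
Fix $\kappa$, and choose the sign so that $|\omega_\kappa\mp\omega'_\kappa|\ls\alpha$. Let $g(\cdot,\cdot)$ denote the form $g^{jl}$ at a given point. Then
\[
\pm2g(\zeta,\zeta')=\frac{|\zeta'|}{|\zeta|}g(\zeta,\zeta)+\frac{|\zeta|}{|\zeta'|}g(\zeta',\zeta')-|\zeta||\zeta'|\,g(\Theta,\Theta),\qquad
\Theta=\frac\zeta{|\zeta|}\mp\frac{\zeta'}{|\zeta'|}.
\]
Subtracting $\omega_\kappa$ from both unit vectors shows that $\Theta/\alpha$ is the difference of an adapted symbol in $\zeta$ and an adapted symbol in $\zeta'$. So Lemma~\ref{l:maj}(i) gives the pointwise bound
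\[
|Q(u_\kappa,v_\kappa)|\ls\frac\mu\lambda|g^{jl}\pt_j\pt_lU_\kappa|\,v_\kappa^*+\frac\lambda\mu u_\kappa^*\,|g^{jl}\pt_j\pt_lV_\kappa|+\lambda\mu\alpha^2u_\kappa^*v_\kappa^* .
\]
Now use \eqref{nullid}, and apply Lemma~\ref{l:maj}(iii) to $v_\kappa$ and $V_\kappa$. The resulting errors, and the terms containing $h$, are $O(\lambda\alpha^{-1}u_\kappa^*v_\kappa^*)$. Since $\alpha^{-1}\ls\mu\alpha^2$, we obtain
\[
|\Box(u_\kappa v_\kappa)|\ls\lambda\mu\alpha^2u_\kappa^*v_\kappa^*+\big(|\Box u_\kappa|+|\Box U_\kappa|\big)v_\kappa^*+\frac\lambda\mu u_\kappa^*\big((\Box v_\kappa)^*+(\Box V_\kappa)^*\big).
\]
The first term is handled by \eqref{L2}. For the others use Lemma~\ref{l:bern}, the third bound in \eqref{sums} for the factor containing $\Box$, and the first bound for the other factor. Each contributes
\[
(\eta\mu\alpha)^{\frac12}\lambda(\mu\alpha)^{\frac12}=\lambda\mu\alpha\eta^{\frac12}.
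\]
This proves \eqref{BoxL2}.

\medskip
\textbf{Step 5. (Interpolation)}
Let $\|\varphi\|=1$, and take $f=k_\nu*|\varphi|$. Then $|P_\nu\varphi|\ls f$, and $|[P_\nu,\Box]S_\nu\varphi|\ls\nu f$ by \eqref{comm}. Also
\[
\langle\nu A_\nu P_\nu w,\varphi\rangle=\langle\Box w,P_\nu\varphi\rangle+\langle w,[P_\nu,\Box]S_\nu\varphi\rangle .
\]
Put $d_0=\lambda\mu\alpha^2/\nu$, so that $1\ls d_0\ls\mu^2$. By \eqref{L2} and \eqref{BoxL2},
\[
\|P_\nu w\|\ls\eta^{\frac12}\alpha^{-1},\qquad\|P_\nu w\|_{\nu,1}\ls d_0\,\eta^{\frac12}\alpha^{-1}.
\]
By \eqref{tri}, $d_0^{1/2}\eta^{1/2}\alpha^{-1}\simeq\mu$. Hence
\[
\|P_\nu w\|_{\nu,\beta}\le\|P_\nu w\|^{1-\beta}\|P_\nu w\|_{\nu,1}^\beta\ls\mu\,d_0^{\beta-\frac12}\ls\mu^{1+2\delta}.
\]
Summing the $O(\log\mu)$ terms finishes the proof. \qed

\subsection{Proof of Proposition \ref{p:dyadic}}
Normalize $\|u_\lambda\|_{\lambda,\beta}=\|v_\mu\|_{\mu,1-b}=1$. If $\nu<\mu^{1/3}$, then Bernstein's inequality suffices:
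\[
\|P_\nu(u_\lambda v_\mu)\|_{\nu,\beta}\ls\nu\cdot\nu^{\frac32}\|u_\lambda v_\mu\|_{L^1}\le\mu^{\frac56}.
\]
Otherwise $\eta\ge\mu^{1/3}$, and it is enough to prove the bound $\mu^{1+5\delta}$.

Suppose $\mu\ge8$. Decompose both factors as in \eqref{atoms}. The atoms with $d\le C\mu$ have coefficients $O(\mu^\delta)$. By Proposition~\ref{p:atoms} they contribute $O(\mu^{1+4\delta}\log^3\mu)$. If $C$ is large, these account for all of $v_\mu$, and also for all of $u_\lambda$ unless $\lambda\gg\mu$.

In that remaining case $\nu\simeq\lambda$. The rest of $u_\lambda$ has the form $\tP_\lambda y$ with $\|(\mu+|A_\lambda|)^\beta y\|\ls1$. By \eqref{Tb} and Lemma~\ref{l:emb},
\[
\|P_\nu(v_\mu\tP_\lambda y)\|_{\nu,\beta}\ls\|v_\mu\|_{L^\infty}\ls\mu\|v_\mu\|_{\mu,b}\ls\mu^{1+2\delta}.
\]
If $\mu<8$, then again $\nu\simeq\lambda$, and this last estimate applies with $y=u_\lambda$. \qed

\section{The product estimate}\label{s:prod}

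We prove \eqref{prod} with a small gain, together with a bound for smooth multipliers.

\begin{proposition}\label{p:prod}
We have $\|u_\lambda\|_\cM\ls\lambda^{-\delta}\|u\|_X$ and $\|a\|_\cM\ls\|a\|_{C^{n+1}}$.
\end{proposition}

\begin{proof}
\textbf{(1)} Write $\langle P_\nu(u_\lambda F_\mu),\varphi\rangle=\langle F_\mu,\bar u_\lambda\varphi_\nu\rangle$. Apply Proposition~\ref{p:dyadic} with $\beta=1-b$ to $P_{\mu'}(\bar u_\lambda\varphi_\nu)$ for $\mu'\simeq\mu$. By duality and Lemma~\ref{l:T}, for all $\lambda,\mu,\nu$,
\[
\|P_\nu(u_\lambda F_\mu)\|_{\nu,b-1}\ls\min(\lambda,\nu)^{1-\delta}\min(\lambda,\mu,\nu)^{18\delta}\|u_\lambda\|_{\lambda,b}\|F_\mu\|_{\mu,b-1}.
\]
Let $\|u\|_X=1$ and $c_\mu=\mu^{-1}W(\mu)\|F_\mu\|_{\mu,b-1}$. Either $\nu\ls\mu$, or $\mu\ll\nu\simeq\lambda$. By \eqref{W},
\[
\nu^{-1}W(\nu)\|P_\nu(u_\lambda F_\mu)\|_{\nu,b-1}\ls
\begin{cases}
\lambda^{-3\delta}(\nu/\mu)^{s-1}c_\mu,&\nu\ls\mu,\\
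\lambda^{-\delta}\mu^{-2\delta}c_\mu,&\mu\ll\nu\simeq\lambda .
\end{cases}
\]
Summing in $\mu$ and square summing in $\nu$ proves the first bound.

\textbf{(2)} If $\lambda\gg\mu$, then $a_\mu F_\lambda$ has frequency $\nu\simeq\lambda$, and \eqref{Tb} gives
\[
\|P_\nu(a_\mu F_\lambda)\|_{\nu,b-1}\ls\mu\|a_\mu\|_{L^\infty}\|F_\lambda\|_{\lambda,b-1}.
\]
For the frequencies $\lambda\ls\mu$, the inclusions $H^{n-1}\subset N\subset H^{-1}$ give the bound $\mu^n\|a_\mu\|_{L^\infty}\|F\|_N$. Thus $\|a_\mu\|_\cM\ls\mu^n\|a_\mu\|_{L^\infty}\ls\mu^{-1}\|a\|_{C^{n+1}}$, and we sum in $\mu$.
\end{proof}

\section{The Moser estimate}\label{s:moser}

We prove \eqref{moser}. First let $w\in X$ be real and scalar. Put $L=1+\|w\|_X$, and choose a dyadic $K\simeq L^{1/\delta}$. By Proposition~\ref{p:prod}, $\|P_{>K}w\|_\cM\ls1$. The norm of $\cM$ is submultiplicative, so the exponential series gives $\|e^{iP_{>K}w}\|_\cM\ls1$. Since $\|w\|_{L^\infty}\ls L$, we also have $\|e^{iP_{\le K}w}\|_{C^{n+1}}\ls(KL)^{n+1}$. Multiplying the two factors,
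\begin{equation}\label{exp}
\|e^{iw}\|_\cM\ls(1+\|w\|_X)^{(n+1)(1+1/\delta)}.
\end{equation}

Now let $w$ be vector valued. Cut $G(z,\cdot)$ off outside a ball containing the range of $w$, and expand it in a Fourier series on a larger cube:
\[
G(z,w(z))=\sum_\ell G_\ell(z)e^{i\ell\cdot w(z)},\qquad\|G_\ell\|_{C^{n+1}}\ls\jb\ell^{-r}\|G\|_{C^{n+1+r}}.
\]
Here $\ell$ runs over a lattice, $r$ is any positive integer, and the constants depend on $r$ and on a bound for $\|w\|_X$. By \eqref{exp} and Proposition~\ref{p:prod}, the series converges in $\cM$ when $r$ is large. This proves \eqref{moser}. \qed

\section{Uniqueness}\label{s:uniq}

It remains to prove Proposition~\ref{p:uniq}. Take $\theta=0$. Lowering the exponents, we may assume that
\[
u=\phi+w,\qquad\tilde u=\phi+\tilde w,\qquad\phi=Su_0,\qquad w,\tilde w\in X,
\]
with $\gamma:=s-1<\frac14$.

\textbf{(1)} For any interval $I$ with $|I|\le1$ we claim that
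\begin{equation}\label{short}
\|\mathbf 1_I(y,\pt y)\|_{H^\gamma}\ls|I|^{\frac14}\|y\|_X .
\end{equation}
Let $G=(y,\pt y)$ and $c_\lambda=\lambda^\gamma\|G_\lambda\|_{L^\infty L^2}$. By Lemma~\ref{l:emb}, $\sum c_\lambda^2\ls\|y\|_X^2$. We have $\|\mathbf 1_I\|_{L^2_t}\le|I|^{1/4}$, and the part of $\mathbf 1_I$ at frequencies $\gtrsim\nu$ has $L^2_t$ norm $O(|I|^{1/4}\nu^{-1/4})$. Only that part contributes to $P_\nu(\mathbf 1_IG_\lambda)$ when $\nu\gg\lambda$. Hence
\[
\nu^\gamma\|P_\nu(\mathbf 1_IG_\lambda)\|\ls|I|^{\frac14}\min\big((\nu/\lambda)^\gamma,(\lambda/\nu)^{\frac14-\gamma}\big)c_\lambda,
\]
and \eqref{short} follows by Schur's test.

\textbf{(2)} As in Section~\ref{s:fixed}, the difference $r=w-\tilde w$ solves $\Box r=\mathcal Lr$ on $J$, where
\[
\mathcal Ly=B(u)Q(2\phi+w+\tilde w,y)+y\cdot F
\]
for some $F\in N$. Split $w+\tilde w$ and $F$ at a large frequency $K$. By \eqref{prod}--\eqref{moser}, for any $\varepsilon>0$ we obtain
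\[
\mathcal Ly=\mathcal L'y+B(u)(a\cdot\pt y)+a'\cdot y .
\]
Here $a,a'$ are bounded and Lipschitz, and $\mathcal L'$ is a local operator with $\|\mathcal L'\|_{X\to N}\le\varepsilon$.

Let $I\subset J$ be an interval with $r[t_0]=0$ at an endpoint $t_0$. Let $y\in X$ be any function equal to $r$ on $I$. In the interior of $I$,
\[
\Box r=\mathcal L'y+B(u)(a\cdot\mathbf 1_I\pt y)+a'\cdot\mathbf 1_Iy .
\]
By \eqref{short}, Proposition~\ref{p:lin} and linear uniqueness, $r|_I$ has an extension of norm at most
\[
\big(C\varepsilon+C_\varepsilon|I|^{\frac14}\big)\|y\|_X .
\]
Choose $\varepsilon$ and then $|I|$ so that the factor is at most $\frac12$. Then the infimum of $\|y\|_X$ over all extensions is zero, so $r=0$ on $I$. The length of $I$ does not depend on $t_0$, and therefore $r=0$ on $J$.

\textbf{(3)} Finally, let $u$ solve \eqref{NLW} with $u[\cdot]\in C(J;\cH^2)$. Then $\pt u\in L^\infty L^p$ for $2\le p<\infty$, and the equation gives $\pt^2u\in L^\infty L^2$. Hence
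\[
\Gamma(u)Q(u,u)\in W^{1,\frac32}(J\times\R^2)\subset H^{\frac12}(J\times\R^2).
\]
So $\Box(u-Su_0)$ extends to an element of $H^{1/2}$. By Proposition~\ref{p:lin} and linear uniqueness, $u-Su_0$ extends to an element of $X^{3/2,1}$. Thus $u$ is admissible. \qed

\end{document}
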